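\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathcal C}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\cinf{\mathsf{C}^\infty}
\def\e{\mathop{\mathrm{e}}\nolimits}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\sn{\mathop{\mathrm{sn}}\nolimits}
\def\Crit{\mathop{\mathsf{Crit}}\nolimits}
\def\Ran{\mathop{\mathsf{Ran}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Time delay in classical scattering theory\\ without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
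\maketitle

\begin{abstract}
We study the time delay, defined by sojourn times, of an abstract scattering pair $(H_0,H)$ on a symplectic manifold. We assume only that the wave maps are invertible and converge locally uniformly. We compute the defect in the classical Eisenbud-Wigner formula. This gives a necessary and sufficient condition for the formula, and shows that it holds for every perturbation commuting with the position observables.

Using a rigidity property of Hamiltonian flows, we also prove the formula for every Hamiltonian polynomial in the momenta, on Euclidean or hyperbolic space of dimension at least two, whose wave maps exist on a range of energies. No decay of the coefficients is assumed. Counterexamples show that the formula can fail for non-polynomial Hamiltonians, in dimension one, and for wave maps which converge only pointwise.
\end{abstract}

\section{Introduction}

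The time delay of a classical scattering process compares the time spent in a large region by a scattered trajectory with the time spent there by free trajectories. For $H_0(q,p)=|p|^2/2$ and short-range potentials, it has been known since \cite{BO81,Nar80,NT81} that this difference has a limit, given by a classical counterpart of the Eisenbud-Wigner formula (see \cite{GeT07} for non-spherical regions). Such results rest on a decay condition, typically $|\nabla V(q)|\le C(1+|q|)^{-2-\eps}$, which makes the trajectories asymptotic to straight lines \cite[Ch.~2]{DG97}, \cite{Sim71}.

A. Gournay and R. Tiedra de Aldecoa \cite{GT12} have formulated the problem for abstract Hamiltonians $H_0$ and $H=H_0+V$ on a symplectic manifold. They define the regions by means of position observables $\Phi$ which evolve linearly under the free flow. Their main result \cite[Thm.~3.3]{GT12} states that the symmetrised time delay $\tau_r$ in $\{|\Phi|\le r\}$ satisfies
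\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(m_-)=T(m_-)-T\big(S(m_-)\big),
\end{equation}
where $S$ is the scattering map and $-T$ the free arrival time. Besides the existence of the wave maps, this theorem requires a domination condition which is uniform in $r$. The condition holds when $V$ has bounded support in $\Phi$, but it is very restrictive. It forces $|\Phi|$ to take exactly the same values on the perturbed and free trajectories outside a set of times of finite measure, and so it excludes even a Gaussian potential on the line (Remark \ref{Rem_old}). One would like to know whether \eqref{EW} follows from the existence of the wave maps alone. This is the question treated here.

We assume that the wave maps are invertible and that the limits defining them are locally uniform. We assume neither completeness nor any rate of convergence. In Theorem \ref{Thm_defect} we show that the two sides of \eqref{EW} differ by an explicit integral of $\Phi\cdot\{\Phi,V\}$ along the scattered trajectory. This gives a necessary and sufficient condition for \eqref{EW}. In particular, \eqref{EW} holds with no further hypothesis if $\{\Phi,V\}=0$, as is the case for all potentials added to a dispersive Hamiltonian or to a particle in a tube (Corollary \ref{Cor_pot}).

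Metric and magnetic perturbations do not commute with the position, and their trajectories need not have asymptotes even when the wave maps exist (Example \ref{Ex_twist}). In Section \ref{Sec_poly} we treat all Hamiltonians polynomial in the momenta on Euclidean and hyperbolic space. We prove that the existence of the wave maps forces a normal form at infinity (Proposition \ref{Prop_normal}). The normal form contains a single term which can spoil \eqref{EW}. In dimension $n\ge2$, when the wave maps exist in all directions, the contributions of this term before and after scattering cancel. So \eqref{EW} holds, for the symmetrised and the usual time delay (Theorem \ref{Thm_poly}). The proof uses the variational solutions of the Hamilton-Jacobi equation due to M. Chaperon and J.-C. Sikorav \cite{Cha91}. The guiding idea is that a Hamiltonian whose flow is uniformly close to the identity must be close, in some sense, to a function of time. It comes from the uniqueness theorems of $C^0$ symplectic topology \cite{BS13,HLS15,Vit06} (see also \cite{EP17}). We know of no earlier use of it for time delay.

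Finally, Section \ref{Sec_opt} shows that the answer to the question is negative in full generality. Formula \eqref{EW} fails for certain non-polynomial Hamiltonians which satisfy all the other assumptions of \cite[Thm.~3.3]{GT12}, and for a gauge field on the line. Our locally uniform convergence is more than the pointwise convergence assumed in \cite{GT12}, and we show that it cannot be dispensed with, even for $|p|^2/2+V(q)$ in the plane. We do not discuss the formulas for the Calabi invariant obtained in \cite{BP10,GT12}.

\section{Classical scattering theory}

Throughout, $M$ is a strong symplectic manifold, of finite or infinite dimension, with a fixed metric inducing its topology. The Hamiltonians $H_0,H\in\cinf(M)$ have complete flows $\{\varphi^0_t\}$ and $\{\varphi_t\}$, and $V:=H-H_0$. Our sign convention is $\frac\d{\d t}f\circ\varphi_t=\{f,H\}\circ\varphi_t$, and we write $\langle y\rangle:=\sqrt{1+|y|^2}$.

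\subsection{Free Hamiltonian and position observables}

We use the framework of \cite[Sec.~2.1]{GT12}. Let $\Phi\in\cinf(M;\R^d)$, and set $\nabla H_0:=\{\Phi,H_0\}$ and $\Crit(H_0,\Phi):=(\nabla H_0)^{-1}(\{0\})$.

\begin{Assumption}[Position observables]\label{Ass_pos}
$\{\nabla H_0,H_0\}=0$.
\end{Assumption}

The velocity $\nabla H_0$ is then constant along the free flow, and
\begin{equation}\label{linear}
\Phi\circ\varphi_t^0=\Phi+t\,\nabla H_0.
\end{equation}
On $M\setminus\Crit(H_0,\Phi)$ we put $T:=\Phi\cdot\nabla H_0/|\nabla H_0|^2$. The following three examples are those of \cite{GT12}.

\begin{Example}[$H_0(q,p)=h(p)$]\label{Ex_h}
Here $M=T^*\R^n$, $\Phi(q,p)=q$ and $\nabla H_0=\nabla h$.
\end{Example}

\begin{Example}[Particle in a tube]\label{Ex_tube}
Here $q=(q^1,q_\perp)$ with $|q_\perp|<1$, and $H_0=|p|^2/2+v_0(|q_\perp|^2)$ with $v_0$ a confining potential. One takes $\Phi(q,p)=q^1$, so that $\nabla H_0=p_1$.
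\end{Example}

\begin{Example}[Poincar\'e ball]\label{Ex_ball}
Here $H_0=\frac18|p|^2(1-|q|^2)^2$ for $|q|<1$. For $p\ne0$, $\Phi(q,p)$ is the signed distance, along the geodesic generated by $(q,p)$, from the point closest to the origin to $q$. One has $\nabla H_0=\sqrt{2H_0}$.
\end{Example}

\subsection{Wave maps and scattering map}

Let $\Omega_t:=\varphi_{-t}\circ\varphi_t^0$.

\begin{Assumption}[Wave maps]\label{Ass_wave}
There are open sets $\D_\pm\subset M\setminus\Crit(H_0,\Phi)$ such that
\begin{enumerate}
\item[(i)] $W_\pm:=\lim_{t\to\pm\infty}\Omega_t$ exists uniformly in a neighbourhood of each point of $\D_\pm$,
\item[(ii)] $W_\pm$ is a homeomorphism of $\D_\pm$ onto its range.
\end{enumerate}
\end{Assumption}

In finite dimension, (ii) just means that $W_\pm$ is injective, by invariance of domain. The assumption holds when $V$ has bounded support in $\Phi$, since $\Omega_t$ is then locally independent of $t$ for large $\pm t$. We do not ask that the two ranges agree, so trapping is allowed. The scattering map $S:=W_+^{-1}\circ W_-$ is defined on $\D:=W_-^{-1}(\Ran W_+)$.

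We first show that the inverses $\Omega_t^{-1}$ also converge.

\begin{Lemma}\label{Lem_inv}
Let $Z$ be a manifold with a metric, $\mathcal O\subset M$ an open set, and $f:\mathcal O\to Z$ a homeomorphism onto its range. Let $g_t:Z\to M$, $t>0$, be continuous injective maps. Suppose that each point of $\mathcal O$ has a neighbourhood on which $g_t^{-1}$ is defined for large $t$ and converges uniformly to $f$. Then, for each $m\in\mathcal O$, one has $g_t(z)\to m$ as $t\to\infty$ and $z\to f(m)$.
\end{Lemma}

\begin{proof}
Let $B$ be an arbitrarily small closed neighbourhood of $m$. As $f^{-1}$ is continuous, $f(m)$ has a connected open neighbourhood $N$ at positive distance from $f(\partial B)$. For large $t$ one has $g_t^{-1}(m)\in N$ and $g_t^{-1}(\partial B)\cap N=\varnothing$. So the connected set $g_t(N)$ contains $m$ and misses $\partial B$. Hence $g_t(N)\subset B$.
\end{proof}

For $m_-\in\D$ we use from now on the notations
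$$
m_+:=S(m_-),\quad\nu_\pm:=|(\nabla H_0)(m_\pm)|,\quad
\gamma_t:=\varphi_t\big(W_-(m_-)\big),\quad m_t:=\varphi^0_{-t}(\gamma_t).
$$
Since $m_t=\Omega_t^{-1}\big(W_\pm(m_\pm)\big)$, Lemma \ref{Lem_inv} and \eqref{linear} give
\begin{equation}\label{m_t}
\lim_{t\to\pm\infty}m_t=m_\pm,\qquad\Phi(\gamma_t)=\Phi(m_t)+t\,(\nabla H_0)(m_t).
\end{equation}
Expanding the norm, we get
\begin{equation}\label{norm}
|\Phi(\gamma_t)|=|t|\,|(\nabla H_0)(m_t)|\pm\nu_\pm T(m_\pm)+o(1),\qquad t\to\pm\infty.
\end{equation}
The difficulty is that the convergence of $m_t$ has no rate, while $|(\nabla H_0)(m_t)|$ is multiplied by $|t|$ in \eqref{norm}.

\section{Time delay in classical scattering theory}\label{Sec_time}

Let $T_r^0(m)$ and $T_r(m_-)$ be the Lebesgue measures of the sets
$$
\big\{t\in\R\mid|\Phi(\varphi_t^0(m))|\le r\big\}\qquad\hbox{and}\qquad
\big\{t\in\R\mid|\Phi(\gamma_t)|\le r\big\}.
$$
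The symmetrised time delay and the usual time delay are
$$
\tau_r(m_-):=T_r(m_-)-\tfrac12\big\{T_r^0(m_-)+T_r^0(m_+)\big\},\qquad
\tau_r^{\rm in}(m_-):=T_r(m_-)-T_r^0(m_-).
$$
By \eqref{linear} one has $T_r^0(m_\pm)=2r/\nu_\pm+o(1)$ as $r\to\infty$. Therefore
\begin{equation}\label{tau}
\tau_r(m_-)=T_r(m_-)-\frac r{\nu_+}-\frac r{\nu_-}+o(1),
\end{equation}
and $\tau_r^{\rm in}(m_-)-\tau_r(m_-)\to0$ if and only if $\nu_+=\nu_-$.

We call a continuous function $b$ on $(0,\infty)$ \emph{slow} if $b(\lambda t)-b(t)\to0$ as $t\to\infty$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$. A slow function is $O(\ln t)$ at infinity. The next lemma does not use the uniformity in Assumption \ref{Ass_wave}.

\begin{Lemma}\label{Lem_slow}
Suppose that there are slow functions $b_\pm$ such that
$$
|\Phi(\gamma_t)|=\nu_\pm\big\{|t|\pm T(m_\pm)-b_\pm(|t|)\big\}+o(1)
$$
as $t\to\pm\infty$ outside a set of finite measure. Then
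$$
\tau_r(m_-)=T(m_-)-T(m_+)+b_+(r)+b_-(r)+o(1),\qquad r\to\infty.
$$
\end{Lemma}

\begin{proof}
Each bounded set of times is fully counted in $T_r(m_-)$ for large $r$, and the exceptional times outside a large interval have arbitrarily small measure. So the exceptional set can be disregarded. For large $r$ and $\pm t>0$, one has $|\Phi(\gamma_t)|\le r$ if $|t|\le r/(2\nu_\pm)$, and $|\Phi(\gamma_t)|>r$ if $|t|\ge2r/\nu_\pm$. In between, $b_\pm(|t|)=b_\pm(r)+o(1)$ uniformly. Thus the half-line $\pm t>0$ contributes $r/\nu_\pm\mp T(m_\pm)+b_\pm(r)+o(1)$ to $T_r(m_-)$, and the claim follows from \eqref{tau}.
\end{proof}

\begin{Remark}\label{Rem_old}
Let $\chi_r$ be the characteristic function of $\{|\Phi|\le r\}$. The hypotheses (3.2)-(3.3) of \cite{GT12} ask for integrable functions $g_\pm$ such that
$$
\big|\chi_r(\gamma_t)-\chi_r\big(\varphi_t^0(m_\pm)\big)\big|\le g_\pm(t)
\quad\hbox{for all $r>0$ and $\pm t>0$.}
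$$
If $|\Phi(\gamma_t)|\ne|\Phi(\varphi_t^0(m_\pm))|$, the left-hand side is $1$ for some $r$. So these hypotheses mean that $|\Phi(\gamma_t)|=|\Phi(\varphi_t^0(m_\pm))|$ for all $\pm t>0$ outside a set of finite measure. In particular, \cite[Thm.~3.3]{GT12} is contained in the case $b_\pm=0$ of Lemma \ref{Lem_slow}. The hypotheses fail for every strictly positive short-range potential on the line, because the particle is then always slower than its asymptotes.
\end{Remark}

The next theorem makes no hypothesis on the perturbation.

\begin{Theorem}[Symmetrised time delay]\label{Thm_defect}
Let Assumptions \ref{Ass_pos} and \ref{Ass_wave} hold, and let $m_-\in\D$. Then, for each $r>0$, $T_r(m_-)$ is finite and the improper integral
$$
\Delta_r(m_-):=r\int_{\{t\in\R\,\mid\,|\Phi(\gamma_t)|>r\}}\d t\;t\,
\frac{\Phi\cdot\{\Phi,V\}}{|\Phi|^3}(\gamma_t)
$$
converges. Furthermore,
\begin{equation}\label{defect}
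\tau_r(m_-)=T(m_-)-T(m_+)+\Delta_r(m_-)+o(1),\qquad r\to\infty.
\end{equation}
So the symmetrised time delay exists if and only if $\Delta_r(m_-)$ has a limit, and \eqref{EW} holds if and only if this limit is zero.
\end{Theorem}

\begin{proof}
Let $x(t):=|\Phi(\gamma_t)|$. By \eqref{m_t} one has $x(t)/|t|\to\nu_\pm$ as $t\to\pm\infty$, so $T_r(m_-)$ is finite. Moreover,
$$
\frac\d{\d t}\Phi(\gamma_t)=(\nabla H_0)(m_t)+\{\Phi,V\}(\gamma_t).
$$
Together with \eqref{m_t}, this gives, whenever $x(t)>0$,
$$
x-t\dot x=\beta(t)-\frac tx\big(\Phi\cdot\{\Phi,V\}\big)(\gamma_t),\qquad
\beta(t):=\frac{\Phi(\gamma_t)\cdot\Phi(m_t)}{|\Phi(\gamma_t)|},
$$
and $\beta(t)\to\pm\nu_\pm T(m_\pm)$ as $t\to\pm\infty$.

The function $g(t):=t\min\{1,r/x(t)\}$ is locally Lipschitz and tends to $\pm r/\nu_\pm$ at $\pm\infty$. Its derivative is $1$ almost everywhere on $\{x\le r\}$, and is $r(x-t\dot x)/x^2$ on $\{x>r\}$. Since $\beta/x^2$ is integrable on $\{x>r\}$, integrating $\dot g$ over $\R$ shows that $\Delta_r(m_-)$ converges and that
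$$
\frac r{\nu_+}+\frac r{\nu_-}=T_r(m_-)+r\int_{\{x>r\}}\d t\,\frac{\beta(t)}{x(t)^2}-\Delta_r(m_-).
$$
For each $\eps\in(0,1)$ and large $r$, the set $\{\pm t>0,~x>r\}$ contains $\{\pm t>(1+\eps)r/\nu_\pm\}$ and is contained in $\{\pm t>(1-\eps)r/\nu_\pm\}$. Hence
\begin{equation}\label{weight}
\lim_{r\to\infty}r\int_{\{\pm t>0,~x>r\}}\frac{\d t}{x(t)^2}=\frac1{\nu_\pm}\,.
\end{equation}
So the term containing $\beta$ tends to $T(m_+)-T(m_-)$, and \eqref{defect} follows from \eqref{tau}.
\end{proof}

\begin{Corollary}[Eisenbud-Wigner formula]\label{Cor_pot}
Let Assumptions \ref{Ass_pos} and \ref{Ass_wave} hold, and let $m_-\in\D$.
\begin{enumerate}
\item[(a)] If $\{\Phi,V\}=0$, then \eqref{EW} holds.
\item[(b)] More generally, if $(\Phi\cdot\{\Phi,V\})(\gamma_t)\to\kappa_\pm\in\R$ as $t\to\pm\infty$, then
$$
\lim_{r\to\infty}\tau_r(m_-)=T(m_-)-T(m_+)+\frac{\kappa_+}{\nu_+^2}-\frac{\kappa_-}{\nu_-^2}\,.
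$$
\item[(c)] If $|\nabla H_0|=f(H_0)$ with $f$ Lipschitz near $H(\gamma_0)$, and if $V(\gamma_t)=o(1/|t|)$ as $|t|\to\infty$, then \eqref{EW} holds, both for $\tau_r$ and for $\tau_r^{\rm in}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Points (a) and (b) follow from \eqref{defect}, \eqref{weight} and the limits $t/x(t)\to\pm1/\nu_\pm$. In (c) one has $H_0(m_t)=H(\gamma_0)-V(\gamma_t)$. Therefore $\nu_+=\nu_-$ and $|(\nabla H_0)(m_t)|=\nu_\pm+o(1/|t|)$, and we conclude with \eqref{norm} and Lemma \ref{Lem_slow}.
\end{proof}

\begin{Example}[$H_0(q,p)=h(p)$ and particle in a tube, the end]
In Examples \ref{Ex_h} and \ref{Ex_tube}, every potential $V(q)$ satisfies $\{\Phi,V\}=0$. So \eqref{EW} holds on all of $\D$ as soon as Assumption \ref{Ass_wave} is satisfied, whatever the size of $V$ and of its derivatives.
\end{Example}

\section{Hamiltonians polynomial in the momenta}\label{Sec_poly}

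In this section, $M=T^*Q$, where $Q$ is $\R^n$ or the Poincar\'e ball of dimension $n$, and $H_0$ is the kinetic energy. We take $\Phi=q$ in the first case. In the second case $\Phi$ is as in Example \ref{Ex_ball}, extended by $0$ on the zero section. This extension is locally bounded, so \eqref{norm} and Lemma \ref{Lem_slow} remain valid. In both cases $|\nabla H_0|=\sqrt{2H_0}$.

We say that $H\in\cinf(M)$ is polynomial in the momenta if, for some $N\ge2$, its restriction to each fibre is a polynomial of degree at most $N$. The main example is
$$
H(q,p)=\tfrac12|p-A(q)|_g^2+V_{\rm el}(q),
$$
with an arbitrary smooth metric $g$, magnetic potential $A$ and electric potential $V_{\rm el}$.

\subsection{Flows close to the identity}

We use the following result of Chaperon and Sikorav \cite{Cha91}. See \cite[Sec.~2]{PPS03} for the minimax construction, and \cite{Ber13,Roo19} for the version on $\R^n$, which we state for zero initial data.

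\begin{Theorem}[Variational solutions]\label{Thm_var}
Let $K\in\cinf([s,s']\times\R^{2n})$ be bounded, together with its derivatives of order at most two. Then there is a locally Lipschitz function $\sigma:[s,s']\times\R^n\to\R$ with the following property. Each value $\sigma(t,x)$ is the action $\int_s^t(\xi\cdot\dot x-K)$ of a trajectory of $K$ which starts in $\{\xi=0\}$ at time $s$ and lies over $x$ at time $t$.
\end{Theorem}

It follows that, for almost every $(t,x)$, the point $(x,\nabla_x\sigma(t,x))$ is the endpoint of such a trajectory and
\begin{equation}\label{HJ}
\partial_t\sigma+K(t,x,\nabla_x\sigma)=0.
\end{equation}
Indeed, by Sard's theorem almost every $(t,x)$ is a regular value of the proper map $(t,x(s))\mapsto(t,x(t))$. Near such a value the action has finitely many smooth branches, each of which has these two properties. Finally, two Lipschitz functions have the same differential almost everywhere on the set where they agree.

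The next lemma is a local consequence. Its point is that the function $\phi$ depends neither on $u$ nor on $\pi$, and that the constants do not depend on $K$.

\begin{Lemma}\label{Lem_rigid}
Let $\C=\prod_{i=1}^nI_i\times\prod_{i=1}^nJ_i\subset\R^{2n}$ be a product of bounded open intervals. Let $B=\prod_iB_i$ be a product of open intervals with $\overline{B_i}\subset I_i$, and let $G=\prod_iG_i$ with $G_i\subset J_i$ finite. Then there are $C,\eps_0>0$ with the following property.

Let $K(t,u,\pi)$ be a smooth Hamiltonian defined near $[s,s']\times\overline\C$, whose flow satisfies $|\psi_{t,s}(z)-z|\le\eps\le\eps_0$ for all $z\in\C$ and $t\in[s,s']$. Then there are a function $\phi:[s,s']\to\R$ and Lipschitz functions $\sigma_\pi:[s,s']\times B\to\R$, $\pi\in G$, such that $|\sigma_\pi(t,u)-\phi(t)|\le C\eps$ everywhere and
$$
|\nabla_u\sigma_\pi|\le C\eps,\qquad
\partial_t\sigma_\pi+K(t,u,\pi+\nabla_u\sigma_\pi)=0\qquad\hbox{almost everywhere.}
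$$
\end{Lemma}

\begin{proof}
Choose in $I_i\times J_i$ a smooth simple closed curve containing all the segments of $\overline{B_i}\times G_i$. Let $\Gamma_i(x)$, $x\in\R$, be its periodic parametrisation by arc length, $\mathbf n_i$ its left unit normal and $\kappa_i$ its signed curvature. The map $(x,y)\mapsto\Gamma_i(x)+y\,\mathbf n_i(x)$ pulls the area form back to
$$
(1-\kappa_i(x)y)\,\d x\wedge\d y=\d x\wedge\d\xi,\qquad\xi:=y-\kappa_i(x)y^2/2.
$$
Taking the product over $i$, we obtain for small $\delta>0$ a symplectic map $\iota:\R^n\times(-\delta,\delta)^n\to\C$, periodic in $x$. Modulo the periods, it is a diffeomorphism onto a neighbourhood of the torus $\Lambda:=\iota(\{\xi=0\})$. For each $\pi\in G$ there are a box $B_\pi\subset\R^n$, a vector $u_\pi$ and a diagonal matrix $D_\pi$ with entries $\pm1$ such that $u_\pi+D_\pi B_\pi=B$ and
\begin{equation}\label{flat}
\iota(x,\xi)=(u_\pi+D_\pi x,\ \pi+D_\pi\xi)\qquad\hbox{for }x\in B_\pi.
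\end{equation}

Let $\widetilde K(t,x,\xi):=\chi(\xi)K(t,\iota(x,\xi))$, where $\chi\in\cinf_{\rm c}((-\delta,\delta)^n)$ equals $1$ near $0$. The trajectories of $K$ starting on $\Lambda$ stay within distance $\eps$ of $\Lambda$. So, if $\eps_0$ is small, the trajectories of $\widetilde K$ starting in $\{\xi=0\}$ are their lifts. They satisfy $|\xi|\le C\eps$, and $\chi=1$ along them.

Let $\sigma$ be given by Theorem \ref{Thm_var} for $\widetilde K$. Then $|\nabla_x\sigma|\le C\eps$ almost everywhere, so $\sigma(t,\cdot)$ is $C\eps$-Lipschitz for every $t$. Put $\phi(t):=\sigma(t,0)$ and $\sigma_\pi(t,u_\pi+D_\pi x):=\sigma(t,x)$ for $x\in B_\pi$. Since the boxes $B_\pi$ are bounded and finite in number, the claim follows from \eqref{HJ} and \eqref{flat}.
\end{proof}

\subsection{Normal form at infinity}

Let $(\varrho,\theta)\in(0,\infty)\times\Sph^{n-1}$ be geodesic polar coordinates around the origin of $Q$, with conjugate momenta $(k,L)$. For $n=1$, $\theta$ takes two values and $L$ is absent. One has
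$$
H_0=\frac{k^2}2+\frac{|L|^2}{2\sn(\varrho)^2},\qquad\sn(\varrho):=\varrho\ \hbox{ or }\ \sinh\varrho.
$$
For $t>0$ we use a radial form of the pseudo-conformal change of variables, with values in $Z:=T^*\big((0,\infty)\times\Sph^{n-1}\big)$:
$$
\Xi_t(\varrho,\theta,k,L):=(u,\pi),\qquad u:=(\varrho/t,\theta),\quad\pi:=(tk-\varrho,L).
$$

\begin{Lemma}\label{Lem_free}
As $t\to+\infty$, $\Xi_t\circ\varphi_t^0$ converges locally uniformly on $\{p\ne0\}$ to a homeomorphism $\Xi_+$ onto an open subset of $Z$. The first component of $\Xi_+$ is $\sqrt{2H_0}$.
\end{Lemma}

\begin{proof}
Let $\nu:=\sqrt{2H_0}$. All the estimates below are locally uniform. Along a free trajectory, $\varrho=\nu t+O(1)$ and $|L|$ is constant. Thus $\dot\varrho=k=\nu+O(t^{-2})$, and $(\theta,L)$ follows the geodesic flow of the sphere with speed $O(t^{-2})$. So $\varrho-\nu t$, $tk-\varrho$, $\theta$ and $L$ converge, the first two to opposite limits.

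The limits of $\varrho/t$, $\theta$ and $L$ give the speed, the endpoint at infinity and the angular momentum, and these determine the oriented geodesic. The limit of $\varrho-\nu t$ then fixes the origin of time. So $\Xi_+$ is continuous and injective, and we conclude by invariance of domain.
\end{proof}

Let $\theta_\pm(m)$ be the limit of $\theta$ along $\varphi_t^0(m)$ as $t\to\pm\infty$, and set
$$
\Theta:=\theta_+(\D_+)\cup\theta_-(\D_-),\qquad
c(\varrho,\theta):=\varrho\,(\partial_kH)(\varrho,\theta,0,0).
$$
For the main example above, $c=-\varrho\,\langle A,\d\varrho\rangle_g$.

\begin{Proposition}[Normal form]\label{Prop_normal}
Let $H$ be polynomial in the momenta and let Assumption \ref{Ass_wave} hold. Then, for each $\theta_0\in\Theta$, the function $c(\cdot,\theta_0)$ is slow. Furthermore, there are $e(\theta_0)\in\R$ and a neighbourhood $\N\subset\Sph^{n-1}$ of $\theta_0$ such that
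\begin{equation}\label{normal}
H=\frac{k^2}2+e(\theta_0)+c(\varrho,\theta_0)\frac k\varrho+o\Big(\frac1\varrho\Big),\qquad
c(\varrho,\theta)=c(\varrho,\theta_0)+o(1)
\end{equation}
as $\varrho\to\infty$, uniformly for $\theta\in\N$ and $(k,L)$ in bounded sets.
\end{Proposition}

\begin{proof}
The statement is invariant under the time reversal $p\mapsto-p$. So we may assume that $\theta_0=\theta_+(m_0)$ with $m_0\in\D_+$. We use a chart of the sphere around $\theta_0$, and write
$$
H=\frac{k^2}2+\sum_{j=0}^Nk^jV_j(\varrho,\theta,L),
$$
where each $V_j$ is a polynomial of degree at most $N$ in $L$.

(i) \emph{A flow close to the identity.} Hamilton's equations show that $\psi_{t,s}:=\Xi_t\circ\varphi_{t-s}\circ\Xi_s^{-1}$ is the flow of
$$
K(t,u,\pi):=\frac{\pi_1^2}{2t^2}+\sum_{j=0}^Nt^{-j}(tu_1+\pi_1)^jV_j(tu_1,\theta,L),
\qquad u=(u_1,\theta),~\pi=(\pi_1,L).
$$
On the other hand,
$$
\psi_{t,s}=(\Xi_t\circ\varphi_t^0)\circ\Omega_t^{-1}\circ\Omega_s\circ(\varphi_{-s}^0\circ\Xi_s^{-1}).
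$$
Let $m\in\D_+$, and let $s,t\to\infty$ and $z\to\Xi_+(m)$. By Lemmas \ref{Lem_inv} and \ref{Lem_free} and Assumption \ref{Ass_wave}, the successive images of $z$ under these four maps tend to $m$, $W_+(m)$, $m$ and $\Xi_+(m)$. Choose an open box $\C$ around $(u_0,\pi_0):=\Xi_+(m_0)$ whose closure is compact and lies in the chart and in the open set $\Xi_+(\D_+)$. By compactness,
$$
\eps(s):=\frac1s+\sup_{t\ge s}\,\sup_{z\in\C}|\psi_{t,s}(z)-z|\longrightarrow0,\qquad s\to\infty.
$$
For large $s$ we apply Lemma \ref{Lem_rigid} on $[s,2s]$, with a fixed box $B\ni u_0$ and a fixed grid $G$ such that each $G_i$ has $N+1$ points.

(ii) \emph{Integration at a fixed point of $Q$.} Choose an open neighbourhood $I\times\N$ of $u_0$ and $\eta\in(0,1)$ such that $(u_1/\lambda,\theta)\in B$ for all $(u_1,\theta)\in I\times\N$ and $\lambda\in[1,1+\eta]$. For $q=(\varrho,\theta)\in sI\times\N$, set
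$$
f_j(q,\pi):=s^{1-j}(\varrho+\pi_1)^jV_j(\varrho,\theta,L),\qquad
w(q):=\max_j\max_{\pi,\pi'\in G}|f_j(q,\pi)-f_j(q,\pi')|.
$$
The function $f_j(q,\cdot)$ is a polynomial of degree at most $N$ in each variable. By Lagrange interpolation on $G$, its gradient is bounded by $Cw(q)$ on each bounded set. Here and below, $C$ is independent of $s$ and $q$. Along the curve $u(t):=(\varrho/t,\theta)$ one has
$$
K(t,u(t),\pi)=\frac{\pi_1^2}{2t^2}+\frac1s\sum_{j=0}^N(t/s)^{-j}f_j(q,\pi).
$$
Let $\pi\in G$. By Lemma \ref{Lem_rigid} and Fubini's theorem, we have for almost every $q$ and almost every $t\in[s,(1+\eta)s]$
\begin{align*}
\frac\d{\d t}\sigma_\pi(t,u(t))
&=-K(t,u(t),\pi+\nabla_u\sigma_\pi)-\frac\varrho{t^2}\,\partial_{u_1}\sigma_\pi\\
&=-\frac1s\sum_{j=0}^N(t/s)^{-j}f_j(q,\pi)+O\Big(\frac{\eps(s)(1+w(q))}s\Big).
\end{align*}
Integrating over $[s,\lambda s]$, we obtain for $\lambda\in[1,1+\eta]$
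\begin{equation}\label{key}
\Big|\sum_{j=0}^Nf_j(q,\pi)\int_1^\lambda\frac{\d\mu}{\mu^j}+\phi(\lambda s)-\phi(s)\Big|
\le C\eps(s)\big(1+w(q)\big).
\end{equation}
By continuity, this holds for every $q\in sI\times\N$.

(iii) \emph{Comparison of two points.} Subtracting two instances of \eqref{key} eliminates $\phi$. The functions $\lambda\mapsto\int_1^\lambda\mu^{-j}\,\d\mu$ are linearly independent on $[1,1+\eta]$. Hence
$$
|f_j(q,\pi)-f_j(q',\pi')|\le C\eps(s)\big(1+w(q)+w(q')\big)
$$
for all $j$, all $q,q'\in sI\times\N$ and all $\pi,\pi'\in G$. Taking $q'=q$ gives $w(q)\le C\eps(s)(1+2w(q))$, and so $w(q)=O(\eps(s))$ for large $s$. Therefore $f_j(q,\pi)-f_j(q',\pi')=O(\eps(s))$. By interpolation, this remains true for $\pi,\pi'$ in any bounded set.

Now take $\pi=(0,L)$, $\pi'=0$ and $q'=(\varrho',\theta_0)$, and let $c_j(\varrho):=\varrho^jV_j(\varrho,\theta_0,0)$. We find $\lambda_0>1$ such that
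\begin{equation}\label{incr}
\varrho^jV_j(\varrho,\theta,L)-c_j(\varrho')=o(\varrho^{j-1}),\qquad\varrho\to\infty,
\end{equation}
uniformly for $\theta\in\N$, bounded $L$ and $\varrho'/\varrho\in[1/\lambda_0,\lambda_0]$.

(iv) \emph{Summation over scales.} By \eqref{incr}, $c_j(\varrho')-c_j(\varrho)=o(\varrho^{j-1})$ in this range. We sum these increments along geometric sequences of ratio $\lambda_0$.
\begin{itemize}
\item For $j=0$, summing towards infinity shows that $c_0$ has a limit $e(\theta_0)$, and that $c_0(\varrho)=e(\theta_0)+o(1/\varrho)$.
\item For $j\ge2$, summing from a bounded region gives $c_j(\varrho)=o(\varrho^{j-1})$.
\item For $j=1$, finitely many steps show that $c_1=c(\cdot,\theta_0)$ is slow.
\end{itemize}
Inserting this in \eqref{incr} with $\varrho'=\varrho$, we get $V_0=e(\theta_0)+o(1/\varrho)$, $\varrho V_1=c(\varrho,\theta_0)+o(1)$, and $V_j=o(1/\varrho)$ for $j\ge2$. This proves \eqref{normal}.
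\end{proof}

\subsection{Time delay}

\begin{Theorem}[Polynomial Hamiltonians]\label{Thm_poly}
Let $H$ be polynomial in the momenta, let Assumption \ref{Ass_wave} hold, and let $m_-\in\D$. Then, with $\theta_\pm:=\theta_\pm(m_\pm)$,
\begin{equation}\label{poly}
\tau_r(m_-)=T(m_-)-T(m_+)+\frac{c(r,\theta_+)}{\nu_+^2}-\frac{c(r,\theta_-)}{\nu_-^2}+o(1),\qquad r\to\infty.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] If $n\ge2$ and $\D_+$ contains an energy surface $H_0^{-1}(\{E\})$ with $E>0$, then
$$
\lim_{r\to\infty}\tau_r^{\rm in}(m_-)=\lim_{r\to\infty}\tau_r(m_-)=T(m_-)-T\big(S(m_-)\big)
$$
for every $m_-\in\D$. More generally, this is true whenever $\theta_+$ and $\theta_-$ lie in the same connected component of $\Theta$.
\item[(b)] If $H(q,-p)=H(q,p)$, then \eqref{EW} holds for every $n\ge1$ and every $m_-\in\D$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{m_t} and Lemma \ref{Lem_free}, $\Xi_t(\gamma_t)\to\Xi_+(m_+)$ as $t\to+\infty$. Time reversal gives the analogous statement at $-\infty$. So, along $\gamma_t$ and as $t\to\pm\infty$, the variables $k$, $L$ and $tk-\varrho$ are bounded, and
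$$
\theta\to\theta_\pm,\qquad\frac\varrho{|t|}\to\nu_\pm,\qquad\frac k\varrho=\frac1t+O(t^{-2}),\qquad H_0=\frac{k^2}2+O(t^{-2}).
$$
The functions $c(\cdot,\theta_\pm)$ are slow, and hence $O(\ln\varrho)$. Thus \eqref{normal} and the conservation of $H$ give
$$
H_0(m_t)=H_0(\gamma_t)=H(\gamma_0)-e(\theta_\pm)-\frac{c(|t|,\theta_\pm)}t+o\Big(\frac1{|t|}\Big).
$$
It follows that
\begin{equation}\label{energy}
\frac{\nu_\pm^2}2=H(\gamma_0)-e(\theta_\pm),\qquad
|(\nabla H_0)(m_t)|=\nu_\pm-\frac{c(|t|,\theta_\pm)}{\nu_\pm t}+o\Big(\frac1{|t|}\Big).
\end{equation}
By \eqref{norm}, Lemma \ref{Lem_slow} applies with $b_\pm=\pm c(\cdot,\theta_\pm)/\nu_\pm^2$. This proves \eqref{poly}.

By \eqref{normal}, the number $e(\theta)$ and the class of $c(\cdot,\theta)$ modulo $o(1)$ are locally constant functions of $\theta\in\Theta$. If $\theta_+$ and $\theta_-$ lie in the same component, then $\nu_+=\nu_-$ by \eqref{energy}, and the last two terms of \eqref{poly} cancel in the limit. If $\D_+$ contains an energy surface, then $\Theta=\Sph^{n-1}$, which is connected for $n\ge2$. This proves (a). In case (b) one has $c=0$.
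\end{proof}

\begin{Example}[Poincar\'e ball, the end]
On the Poincar\'e ball, every potential $V(q)$ falls under Theorem \ref{Thm_poly}(b), although $\{\Phi,V\}\ne0$ in general. Here, as in $\R^n$, Proposition \ref{Prop_normal} also gives a necessary condition for Assumption \ref{Ass_wave}: near each direction of $\Theta$, the potential must be a constant plus $o(1/\varrho)$.
\end{Example}

For the next example, note that if $U$ is a symplectomorphism and $H=H_0\circ U^{-1}$, then
\begin{equation}\label{conj}
\varphi_t=U\circ\varphi_t^0\circ U^{-1},\qquad
\Omega_t=U\circ\big(\varphi_{-t}^0\circ U^{-1}\circ\varphi_t^0\big).
\end{equation}

\begin{Example}[Trajectories without asymptotes]\label{Ex_twist}
On $T^*\R^2$, let
$$
U(\varrho,\theta,k,L):=\big(\varrho,\theta+\alpha(\varrho),k-\alpha'(\varrho)L,L\big),
$$
where $\alpha$ is smooth, constant near $0$ and equal to $\varrho^{-1/2}$ for large $\varrho$. Then $H:=H_0\circ U^{-1}$ is the kinetic energy of a complete metric. Along free trajectories, $U^{-1}$ changes $\theta$ and $tk-\varrho$ by $o(1)$, locally uniformly. By \eqref{conj} and Lemmas \ref{Lem_inv} and \ref{Lem_free}, Assumption \ref{Ass_wave} holds on $\{p\ne0\}$ with $W_\pm=U$. Yet the perturbed trajectories drift away from the free ones like $|t|^{1/2}$, and have no asymptotes.
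\end{Example}

\section{Optimality of the assumptions}\label{Sec_opt}

In this section, $H_0=|p|^2/2$ on $T^*\R^n$ and $\Phi=q$. We first show that \eqref{EW} does not follow from Assumptions \ref{Ass_pos} and \ref{Ass_wave} alone. The same example shows that $o(1/|t|)$ cannot be replaced by $O(1/|t|)$ in Corollary \ref{Cor_pot}(c).

\begin{Proposition}[Non-polynomial Hamiltonians]
Let $n\ge1$ and $0<\mu\le1$, and let $\chi\in\cinf_{\rm c}((0,\infty))$ be equal to $1$ on $[1,4]$. Then
$$
H:=H_0+\chi(H_0)\langle T\rangle^{-\mu}
$$
has a complete flow, and Assumption \ref{Ass_wave} holds on $\D_\pm=H_0^{-1}((2,4))$, with $W_+=W_-$ a diffeomorphism onto its range. So $S$ is the identity. However, for every $m_-\in\D_-$,
$$
\tau_r(m_-)\sim2\nu_-^{\mu-3}\,r^{1-\mu},\qquad r\to\infty.
$$
\end{Proposition}

\begin{proof}
On $\{p\ne0\}$ we use the coordinates $(T,H_0,\omega)$ with $\omega:=(p/|p|,q\wedge p)$. One has $\{T,H_0\}=1$, and $\omega$ Poisson commutes with $T$ and $H_0$. The equations of motion are thus
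$$
\dot T=\partial H/\partial H_0,\qquad\dot H_0=-\partial H/\partial T,\qquad\dot\omega=0.
$$
The set $\{H_0\in\supp(\chi)\}$ is invariant and $\dot T$ is bounded, so the flow is complete. Where $\chi=1$, one has $\dot T=1$ and $H_0+\langle T\rangle^{-\mu}$ is conserved. So, for $E\in(2,4)$ and large $|t|$,
$$
\Omega_t(T,E,\omega)=\big(T,\ E+\langle T+t\rangle^{-\mu}-\langle T\rangle^{-\mu},\ \omega\big),
$$
which gives the claims on $W_\pm$. Since $|q|^2=2H_0T^2+|q\wedge p|^2/(2H_0)$, one has along $\gamma_t$
$$
|q|=|T|\sqrt{\nu_-^2-2\langle T\rangle^{-\mu}}+o(1).
$$
So the trajectory crosses the sphere of radius $r$ when $|T|=r/\nu_-+\nu_-^{-2}(r/\nu_-)^{1-\mu}(1+o(1))$. We conclude with \eqref{tau}.
\end{proof}

The condition $n\ge2$ is needed in Theorem \ref{Thm_poly}(a).

\begin{Example}[A gauge field on the line]
Let $n=1$ and $H=\frac12(p-\langle q\rangle^{-1})^2$. Then $H=H_0\circ U^{-1}$ with $U(q,p):=(q,p+\langle q\rangle^{-1})$. By \eqref{conj}, Assumption \ref{Ass_wave} holds on $\{p\ne0\}$, with
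$$
W_\pm(q,p)=U(q\pm1/|p|,p),\qquad S(q,p)=(q-2/|p|,p).
$$
The motion in position space is uniform, so $\tau_r=0$ for all $r$. But $T-T\circ S=2/(p|p|)$. This agrees with \eqref{poly}, since $c(r,\pm1)\to\mp1$.
\end{Example}

Finally, pointwise convergence of the wave maps is not sufficient in Corollary \ref{Cor_pot}(a), nor in Theorem \ref{Thm_poly}. As in these statements, the ranges of $W_\pm$ are not required to agree.

\begin{Proposition}[Pointwise wave maps]
There are a bounded potential $V\in\cinf(\R^2)$ and an open interval $J\subset(0,\infty)$ with the following property. For $H=|p|^2/2+V(q)$, the limits $W_\pm$ exist at every point of $H_0^{-1}(J)$ and are injective there, but $\tau_r(m_-)\to+\infty$ for some $m_-\in\D$.
\end{Proposition}

\begin{proof}
Write $q=(x,y)$. For $x\ge3$, set
$$
a(x):=\big(2(\ln x-1)/x\big)^{1/2},\qquad\alpha:=a-a',\qquad Y:=\e^xy-a(x).
$$
Let $\chi,\zeta:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[0,\infty)$, $\zeta$ compactly supported and $\zeta=1$ on $[-1,1]$. For $x_0\ge5$, put
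$$
V(x,y):=\chi(x-x_0)\,\zeta(Y)\Big(\frac1x+\frac{Y^2}2\Big).
$$
Then $V$ is bounded, and $|\partial_xV|\le C_0$ with $C_0$ independent of $x_0$. Let $J$ be a bounded open interval with $\inf J>C_0+2$. The constants below are independent of $x_0$, which we take large. By time reversal it is enough to study $W_+$.

Every line other than the $x$-axis meets $\supp(V)$ in a bounded set. So $\Omega_t(m)$ is constant for large $t$, unless $m=((x_1,0),(\nu,0))$ with $\nu>0$. Take such an $m\in H_0^{-1}(J)$, put $X:=x_1+t\nu$, and follow backwards the trajectory of $H$ through $\varphi_t^0(m)$. Its energy is $\nu^2/2+\ln X/X$. Let $P:=\dot y$, $v:=\dot x$ and $h:=(Y^2+P^2)/2$. As long as $x\ge x_0$ and $h\le1/2$, we can use $x$ as the variable, and
\begin{equation}\label{horn}
Y'=\frac{\e^x}vP+Y+\alpha,\qquad P'=-\frac{\e^x}vY,\qquad
v^2=\nu^2+2\Big(\frac{\ln X}X-\frac1x-h\Big).
\end{equation}
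In this region $v$, $1/v$ and $v'=-\partial_xV/v$ are bounded.

(i) \emph{Transverse motion.} Let $P_1:=P+v\e^{-x}\alpha$ and $R^2:=Y^2+P_1^2$. Then $Y'=\e^xP_1/v+Y$ and $P_1'=-\e^xY/v+O(\e^{-x})$. Hence
$$
(R^2)'=2Y^2+O(\e^{-x}R),\qquad(v\e^{-x}YP_1)'=P_1^2-Y^2+O(\e^{-x}R).
$$
The function $F:=R^2+v\e^{-x}YP_1$ equals $R^2(1+O(\e^{-x}))$, and so it satisfies $F'\ge F/2-C\e^{-2x}$. Integrating backwards from $X$, we get
\begin{equation}\label{adiab}
h(x)\le C\Big(\e^{(x-X)/2}\frac{\ln X}X+\e^{-2x}\Big).
\end{equation}
The right-hand side is less than $1/2$, so \eqref{horn} and \eqref{adiab} hold on all of $[x_0,X]$.

As $X\to\infty$, each limit point of these curves solves \eqref{horn} on $[x_0,\infty)$, with $\ln X/X$ replaced by $0$ and with $h\le C\e^{-2x}$. There is only one such solution. Indeed, let $D$ be the squared distance between two of them in the $(Y,P)$-plane. Their values of $1/v$ differ by $O(\e^{-x}\sqrt D)$, so \eqref{horn} gives $D'\ge-C\e^{-x}D$. Since $D\to0$ at infinity, $D=0$. Thus the curves converge, and we denote the limit of $h$ by $h_\infty$.

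(ii) \emph{Travel time.} Let $\delta_X:=\ln X/X-1/x-h$ on $[x_0,X]$, extended by zero, so that $1/v=1/\nu-\delta_X/\nu^3+O(\delta_X^2)$. By \eqref{adiab}, $\delta_X$ converges in $L^2(x_0,\infty)$ to $-1/x-h_\infty$, and
$$
\int_{x_0}^X\d x\,\delta_X=\ln x_0-x_0\frac{\ln X}X-\int_{x_0}^X\d x\,h
\longrightarrow\ln x_0-\int_{x_0}^\infty\d x\,h_\infty.
$$
Therefore $\int_{x_0}^X\d x/v-t$ has a finite limit. Together with (i), this shows that $\Omega_t(m)$ converges.

The trajectory of $W_+(m)$ has energy $\nu^2/2$ and stays in $\supp(V)$ at large times, unlike the images of all the other points. Since $W_+$ intertwines the two flows, it follows that $W_+$ is injective.

(iii) \emph{Time delay.} By the choice of $J$, the trajectory of $W_+(m)$ crosses the strip $x_0-1\le x\le x_0$ in the past, and is free before that. So $W_+(m)=W_-(m_-)$ for some $m_-$ with speed $\nu$. In the future it satisfies
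$$
\frac1v=\frac1\nu+\frac1{\nu^3x}+O(x^{-2}).
$$
Hence $\tau_r(m_-)=\nu^{-3}\ln r+O(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber13} P. Bernard. Semi-concave singularities and the Hamilton-Jacobi equation. \emph{Regul. Chaotic Dyn.} 18, 2013. arXiv:1406.0793.

\bibitem{BO81} D. Boll\'e and T. A. Osborn. Sum rules in classical scattering. \emph{J. Math. Phys.} 22, 1981.

\bibitem{BS13} L. Buhovsky and S. Seyfaddini. Uniqueness of generating Hamiltonians for topological Hamiltonian flows. \emph{J. Symplectic Geom.} 11, 2013. arXiv:1003.2612.

\bibitem{BP10} V. Buslaev and A. Pushnitski. The scattering matrix and associated formulas in Hamiltonian mechanics. \emph{Comm. Math. Phys.} 293, 2010. arXiv:0805.4172.

\bibitem{Cha91} M. Chaperon. Lois de conservation et g\'eom\'etrie symplectique. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 312, 1991.

\bibitem{DG97} J. Derezi\'nski and C. G\'erard. \emph{Scattering theory of classical and quantum $N$-particle systems}. Springer, 1997.

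\bibitem{EP17} M. Entov and L. Polterovich. Lagrangian tetragons and instabilities in Hamiltonian dynamics. \emph{Nonlinearity} 30, 2017.

\bibitem{GeT07} C. G\'erard and R. Tiedra de Aldecoa. Generalized definition of time delay in scattering theory. \emph{J. Math. Phys.} 48, 2007.

\bibitem{GT12} A. Gournay and R. Tiedra de Aldecoa. Time delay and Calabi invariant in classical scattering theory. \emph{Rev. Math. Phys.} 24, 2012. Numbering as in arXiv:1112.2189.

\bibitem{HLS15} V. Humili\`ere, R. Leclercq and S. Seyfaddini. Coisotropic rigidity and $C^0$-symplectic geometry. \emph{Duke Math. J.} 164, 2015. arXiv:1305.1287.

\bibitem{Nar80} H. Narnhofer. Another definition for time delay. \emph{Phys. Rev. D} 22, 1980.

\bibitem{NT81} H. Narnhofer and W. Thirring. Canonical scattering transformation in classical mechanics. \emph{Phys. Rev. A} 23, 1981.

\bibitem{PPS03} G. P. Paternain, L. Polterovich and K. F. Siburg. Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry-Mather theory. \emph{Mosc. Math. J.} 3, 2003. arXiv:math/0207140.

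\bibitem{Roo19} V. Roos. Variational and viscosity operators for the evolutionary Hamilton-Jacobi equation. \emph{Commun. Contemp. Math.} 21, 2019. arXiv:1801.09889.

\bibitem{Sim71} B. Simon. Wave operators for classical particle scattering. \emph{Comm. Math. Phys.} 23, 1971.

\bibitem{Vit06} C. Viterbo. On the uniqueness of generating Hamiltonian for continuous limits of Hamiltonians flows. \emph{Int. Math. Res. Not.}, 2006. arXiv:math/0509179.

\end{thebibliography}

\end{document}
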